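\documentclass[onecolumn,showkeys]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Sum Rules for Scalar Mesons in a Linear Sigma Model with Vector Mesons and Any Number of Scalar Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-flavour linear sigma model with (axial-)vector mesons, enlarged by any number of chiral-singlet scalars, such as four-quark states and glueballs, with arbitrary potential and mixing. Such fields have been proposed as the remedy for the failure of the one-scalar model to describe both the $\pi\pi$ scattering lengths and the scalar widths. We show that at tree level this remedy fails. We derive an exact sum rule, valid for all couplings, in which the S-, P-, and D-wave scattering lengths fix a weighted harmonic mean of the scalar masses. For Roy-equation scattering lengths anywhere within their quoted errors, every model of this class contains a scalar lighter than 370 MeV and narrower than 25 MeV. If one quartic coupling is non-negative, as in earlier fits, the S waves alone bound the mass, width, and quark-antiquark content of the scalars. The one-scalar model saturates the mass and width bounds. Thus neither $f_0(500)$ nor $f_0(1370)$ is a viable chiral partner of the pion at tree level, however many singlets are added. A one-loop estimate indicates that pion loops supply the missing contribution.
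\end{abstract}

\keywords{chiral Lagrangians, pion-pion scattering, sum rules, scalar mesons.}
\maketitle

\section{Introduction}

The interactions of light mesons are governed by the spontaneously broken chiral symmetry of Quantum Chromodynamics. When this symmetry is realized linearly, the pion has a scalar partner $\sigma$, and one has to decide which resonance it is. Pion-pion scattering tests the choice, since the coupling that gives a scalar its width also makes it contribute at threshold.

Parganlija, Giacosa, and Rischke \cite{PGR} carried out this test at tree level, in a model with (axial-)vector mesons and global chiral invariance. In their Scenario I the $\sigma$ is $f_0(500)$, then called $f_0(600)$. The S-wave scattering lengths were reproduced, but the width stayed below about 150 MeV. In Scenario II the $\sigma$ is $f_0(1370)$. The width was then acceptable, but $a_0^0$ remained close to 0.16 instead of 0.22. They concluded that further scalar fields are needed.

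The model was subsequently extended by a glueball \cite{Janowski} and by strange mesons \cite{Nf3}, see Ref.~\cite{Review} for a review. Divotgey \emph{et al.} \cite{Divotgey} computed its low-energy limit and showed that the quartic vector couplings, omitted in Ref.~\cite{PGR}, contribute to $\pi\pi$ scattering. Lakaschus \emph{et al.} \cite{Lakaschus} added a light four-quark scalar and obtained a broad $f_0(500)$ together with $a_0^0=0.210$. Their fit gives $a_0^2=-0.027$, which they compared with $-0.046\pm0.013$, whereas the Roy-equation value is $-0.0444\pm0.0010$ \cite{CGL}. It remained open whether other couplings or more scalars would do better.

In this paper we answer this question for all such models at once. We allow any number of chiral-singlet scalars and keep the quartic couplings. We also drop the condition $0\le m_1\le m_\rho$ on the bare vector mass, which Ref.~\cite{PGR} needed in order to exclude Scenario I. The main results are the sum rule (\ref{T}), the mass bound (\ref{mass}) that follows from it, and the S-wave bounds (\ref{S1})--(\ref{S3}).

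Several ingredients are known. The form of the scalar exchange is that of resonance chiral theory \cite{EGPR,NPR}, and was used for a light singlet in Ref.~\cite{STT}. The minimal linear sigma model was analysed in Ref.~\cite{Black}. Our auxiliary relation (\ref{W}) is the narrow-resonance form of a sum rule of Ananthanarayan, Toublan, and Wanders, Eq.~(2.19) of Ref.~\cite{ATW}. For heavy scalars, Eq.~(\ref{T}) reduces to the resonance-exchange formula for the low-energy constant $\ell_3+\ell_4$, cf.\ Ref.~\cite{EGPR}. What is new is a form of this relation that is exact in the pion mass and has only positive terms, with a total weight fixed by the linear realization of the symmetry. This is what makes the bounds independent of the number of scalars.

The paper is organized as follows. In Sec.~II we define the models. In Sec.~III we compute the widths and scattering lengths and prove the bounds. In Sec.~IV we confront them with data, and we conclude in Sec.~V. The Appendix contains the reduction of the Lagrangian.

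\section{The Linear Sigma Model with Additional Scalar Fields}

\subsection{The Lagrangian}

With $t^0=1/2$ and $\vec t=\vec\tau/2$, the quark-antiquark fields are
\[
\Phi=(\sigma+i\eta_N)t^0+(\vec a_0+i\vec\pi)\cdot\vec t\;,\qquad
L^\mu,R^\mu=(\omega^\mu\pm f_1^\mu)t^0+(\vec\rho^{\,\mu}\pm\vec a_1^{\,\mu})\cdot\vec t\;.
\]
We add $N-1\ge0$ real scalar fields $\chi_k$ which are singlets under $SU(2)_R\times SU(2)_L$, and consider
\begin{align}
\mathcal L={}&\mathrm{Tr}[(D_\mu\Phi)^\dagger D^\mu\Phi]+\frac12\sum_k(\partial_\mu\chi_k)^2-\mathcal V(\Phi,\chi)+h_0\sigma
-\frac14\mathrm{Tr}(L_{\mu\nu}^2+R_{\mu\nu}^2)\nonumber\\
&+\frac{ig_2}{2}\left(\mathrm{Tr}\,L_{\mu\nu}[L^\mu,L^\nu]+\mathrm{Tr}\,R_{\mu\nu}[R^\mu,R^\nu]\right)+\mathcal L_2+\mathcal L_{g_3}+\mathcal L_4\;.\label{L}
\end{align}
Here $D^\mu\Phi=\partial^\mu\Phi-ig_1(L^\mu\Phi-\Phi R^\mu)$ and $L_{\mu\nu}=\partial_\mu L_\nu-\partial_\nu L_\mu$, and $g_2$ is normalized as in Ref.~\cite{Divotgey}. The potential $\mathcal V$ is \emph{any} chirally invariant function. The term $\mathcal L_2$ is \emph{any} chirally invariant expression without derivatives that is quadratic in $L^\mu,R^\mu$, with arbitrary dependence on $\Phi$ and $\chi$. Parity and charge conjugation are assumed throughout. As in Ref.~\cite{PGR}, $\mathcal L_{g_3}$ is proportional to $\mathrm{Tr}(\partial_\mu L_\nu\{L^\mu,L^\nu\})+(L\to R)$, and
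\begin{align*}
\mathcal L_4={}&g_6\,\mathrm{Tr}(R^\mu R_\mu)\,\mathrm{Tr}(L^\nu L_\nu)\\
&+\left\{g_4\mathrm{Tr}(L^\mu L^\nu L_\mu L_\nu)+g_5\mathrm{Tr}(L^\mu L_\mu L^\nu L_\nu)+g_7[\mathrm{Tr}(L^\mu L_\mu)]^2+(L\to R)\right\}.
\end{align*}

The model of Ref.~\cite{PGR} has $N=1$, with $\mathcal L_2$ given by the terms proportional to $m_1^2,h_1,h_2,h_3$. The dilaton, the four-quark field of Ref.~\cite{Lakaschus}, and the $\bar ss$ scalar are all examples of $\chi_k$. Since kaons cannot be exchanged in $\pi\pi$ scattering at tree level, the three-flavour model is covered as well.

\subsection{Tree-Level Masses}

Let $\tilde\sigma=(\sigma^2+\vec\pi^{\,2})^{1/2}$, and let $\phi$ be its vacuum value. The $N$ fields $\tilde\sigma,\chi_k$ have canonical kinetic terms, so their mass matrix is diagonalized by an orthogonal transformation. In terms of the eigenstates $S_i$, with masses $M_i$,
\begin{equation}
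\tilde\sigma=\phi+\sum_{i=1}^NO_iS_i\;,\qquad\sum_{i=1}^NO_i^2=1\;.\label{O}
\end{equation}
Thus $O_i^2$ is the non-strange quark-antiquark fraction of $S_i$. We assume $M_i>2m_\pi$. A lighter scalar is not observed, and it would satisfy our mass bounds trivially.

The $a_1$-$\pi$ mixing is described by the usual quantities,
\begin{equation}
w=\frac{g_1\phi}{m_{a_1}^2}\;,\qquad Z=(1-g_1w\phi)^{-1/2}\ge1\;,\qquad\phi=Zf_\pi\;,\qquad h_0\phi=m_\pi^2f_\pi^2\;.
\end{equation}

\subsection{Equivalent set of parameters}

From now on we set $m_\pi=1$, $x_i=M_i^2$, and $y=m_\rho^2$. The Appendix shows that the part of Eq.~(\ref{L}) which contributes to $\pi\pi$ scattering is
\begin{align}
\mathcal L_{\pi\pi}={}&\mathcal L_{\rm NL}+\mathcal L_{\rm free}+\sum_iS_i\left[b_i(\partial_\mu\vec\pi)^2-\frac{d_i}{2}\vec\pi^{\,2}\right]
+\frac gy\,\vec v^{\,\mu\nu}\cdot(\partial_\mu\vec\pi\times\partial_\nu\vec\pi)\nonumber\\
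&+c_1(\partial_\mu\vec\pi\cdot\partial^\mu\vec\pi)^2+c_2(\partial_\mu\vec\pi\cdot\partial_\nu\vec\pi)^2\;.\label{Leff}
\end{align}
Here $\vec\pi$ is the canonically normalized pion field and $\mathcal L_{\rm NL}$ is the non-linear sigma model with the physical $f_\pi$ and $m_\pi$. The term $\mathcal L_{\rm free}$ describes the free $S_i$ and the free $\rho$ field $\vec v_\mu$, and $\vec v_{\mu\nu}=\partial_\mu\vec v_\nu-\partial_\nu\vec v_\mu$. The couplings obey
\begin{gather}
d_i=\bar d\,O_i\;,\qquad\bar d\equiv\frac1{Zf_\pi}\;,\qquad\sum_id_i^2=\bar d^{\,2}\;,\label{norm}\\
g=\frac{m_\rho^2}{m_{a_1}^2}\left[g_1Z^2+(1-Z^2)\frac{g_2}2\right],\qquad
C\equiv2(c_1+c_2)=\frac{(Zw)^4}{2}(g_4+g_5+g_6+2g_7)\;.\label{gC}
\end{gather}
We treat the $b_i$ as arbitrary real numbers. In the model of Ref.~\cite{PGR} one has $C=0$ and
\begin{equation}
d=\bar d\;,\qquad b=\bar d\left[1-(Z^2-1)\frac{m_1^2}{m_{a_1}^2}\right].\label{one}
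\end{equation}
Equation (\ref{norm}) is the essential constraint. Mixing redistributes the symmetry-breaking coupling among the scalars, but cannot increase its total strength.

\section{Decay Widths and $\pi\pi$ Scattering Lengths}

\subsection{The decay widths}

The vertex of $S_i$ with two on-shell pions of invariant mass squared $s$ is $-[b_i(s-2)+d_i]$. After a partial integration, the $\rho$ vertex at four-momentum $k$ is that of the minimal coupling $\vec v^{\,\mu}\cdot(\vec\pi\times\partial_\mu\vec\pi)$ with strength $gk^2/y$. With
\[
G_i=b_i(x_i-2)+d_i\;,\qquad\beta_i=\sqrt{1-4/x_i}\;,
\]
the two-pion widths are
\begin{equation}
\Gamma_i=\frac{3\beta_iG_i^2}{32\pi M_i}\;,\qquad\Gamma_\rho=\frac{g^2m_\rho}{48\pi}\left(1-\frac4y\right)^{3/2}.\label{Gamma}
\end{equation}
With Eqs.~(\ref{gC}) and (\ref{one}) these are the widths of Ref.~\cite{PGR}.

\subsection{The tree-level scattering lengths}

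The term $\mathcal L_{\rm NL}$ gives Weinberg's amplitude \cite{Weinberg}. Adding the other diagrams, we obtain
\begin{align}
A(s,t,u)={}&\frac{s-1}{f_\pi^2}+\sum_i\frac{[b_i(s-2)+d_i]^2}{x_i-s}
+\frac{g^2}{y^2}\left[\frac{t^2(s-u)}{y-t}+\frac{u^2(s-t)}{y-u}\right]\nonumber\\
&+2c_1(s-2)^2+c_2\left[(t-2)^2+(u-2)^2\right].\label{A}
\end{align}
No expansion in $m_\pi/M_i$ has been made. The isospin amplitudes are
\[
T^{1},T^{2}=A(t,s,u)\mp A(u,t,s)\;,\qquad T^0=3A(s,t,u)+T^2\;.
\]
With $s=4+4q^2$ and $t,u=-2q^2(1\mp z)$, the scattering lengths are defined by
\[
T^I=32\pi\sum_\ell(2\ell+1)P_\ell(z)\,q^{2\ell}\left[a_\ell^I+O(q^2)\right].
\]

For the S waves this means $32\pi(a_0^0-a_0^2)=3A(4,0,0)$ and $16\pi a_0^2=A(0,4,0)$. The $\rho$ term vanishes at both points. Hence
\begin{align}
X_s&\equiv\frac{32\pi}3(a_0^0-a_0^2)-\frac3{f_\pi^2}=\sum_i\frac{(2b_i+d_i)^2}{x_i-4}+4C\;,\label{Xs}\\
X_t&\equiv16\pi a_0^2+\frac1{f_\pi^2}=\sum_i\frac{(2b_i-d_i)^2}{x_i}+4C\;.\label{Xt}
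\end{align}
As a check, Eq.~(\ref{one}) with the central values of Ref.~\cite{PGR} ($Z=1.67$, $m_1=652$ MeV, $m_{a_1}=1230$ MeV, $M=332$ MeV) gives $a_0^0=0.217$ and $a_0^2=-0.0454$. That reference has $0.218$ and $-0.0454$.

For the P and D waves, expanding Eq.~(\ref{A}) to order $q^4$ gives the following contributions:
\[
\begin{array}{l|ccc}
\text{term in }A&a_1^1&a_2^0&a_2^2\\\hline
\text{any function }h(s)&h'(0)/(24\pi)&h''(0)/(60\pi)&h''(0)/(60\pi)\\
c_2\text{ term}&c_2/(6\pi)&2c_2/(15\pi)&c_2/(30\pi)\\
\rho\text{ exchange}&4g^2/[3\pi y^2(y-4)]&4g^2/(15\pi y^3)&-2g^2/(15\pi y^3)
\end{array}
\]
The exchange of $S_i$ can be written as
\begin{equation}
h_i(s)=\frac{G_i^2}{x_i-s}-2b_iG_i+b_i^2(x_i-s)\;,\label{h}
\end{equation}
so that $h_i'(0)=G_i^2/x_i^2-b_i^2$ and $h_i''(0)=2G_i^2/x_i^3$. It follows that
\begin{align}
X_P&\equiv32\pi\left[3a_1^1-5(2a_2^0-5a_2^2)\right]-\frac4{f_\pi^2}+k_\rho
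=\sum_i\left[\frac{4(x_i+4)}{x_i^3}G_i^2-4b_i^2\right],\label{XP}\\
X_D&\equiv10\pi(a_2^0+2a_2^2)=\sum_i\frac{G_i^2}{x_i^3}+C\;,\label{XD}
\end{align}
where $k_\rho=64g^2(y-12)/[y^3(y-4)]$ is fixed by the mass and width of the $\rho$. All four $X$ are measurable.

\subsection{Bounds for arbitrary couplings}

Evaluating Eq.~(\ref{h}) at $s=4$ and $s=0$ gives
\[
X_s-X_t=\sum_i\left[\frac{4G_i^2}{x_i(x_i-4)}-4b_i^2\right].
\]
Subtracting Eq.~(\ref{XP}) removes the $b_i^2$ terms:
\begin{equation}
W\equiv X_s-X_t-X_P=\sum_iW_i\;,\qquad
W_i=\frac{64G_i^2}{x_i^3(x_i-4)}=\frac{2048\pi}3\,\frac{\Gamma_i}{\beta_i^3M_i^7}\;.\label{W}
\end{equation}
This is the relation of Ref.~\cite{ATW} mentioned in the Introduction. Since $W_i\ge0$, every scalar satisfies
\begin{equation}
\Gamma_i\le\frac{3W}{2048\pi}\,\beta_i^3M_i^7\;.\label{width}
\end{equation}

The coupling $C$ also cancels in $X_P+2X_t-8X_D$. By Eqs.~(\ref{h})--(\ref{XD}), the contribution of one scalar to this combination is
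\begin{align*}
2(x-2)b^2-4bG+\frac{2(x^2+2x+4)}{x^3}G^2
&=\frac{2(d^2-G^2)}{x-2}+\frac{2(x^3-8)}{x^3(x-2)}G^2\\
&=\frac{2d^2}{x-2}-\frac{16G^2}{x^3(x-2)}\;,
\end{align*}
where we used $G-(x-2)b=d$. The subtracted term equals $W_i/4-W_i/[2(x_i-2)]$. Adding $W/4$, we arrive at the sum rule
\begin{equation}
\boxed{\;T\equiv\frac{X_s+7X_t+3X_P}4-8X_D=\sum_{i=1}^N\frac{2\bar d^{\,2}O_i^2+W_i/2}{x_i-2}\;.}\label{T}
\end{equation}

The numerators are non-negative. By Eqs.~(\ref{O}) and (\ref{W}) they add up to $2\bar d^{\,2}+W/2$, which is itself measurable. The data therefore fix a weighted harmonic mean of the quantities $M_i^2-2m_\pi^2$. In particular, the lightest scalar obeys
\begin{equation}
\boxed{\;x_{\min}\le2+\frac{2\bar d^{\,2}+W/2}{T}\;.}\label{mass}
\end{equation}
Equations (\ref{width}) and (\ref{mass}) hold for every $N$ and all couplings. Both are equalities for $N=1$.

\subsection{Bounds from the S waves alone}

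Now let $C\ge0$. This includes the choice $C=0$ of Refs.~\cite{PGR,Lakaschus}. It is also the sign for which the contact term obeys the positivity condition for forward $\pi^0\pi^0$ scattering \cite{Positivity}. Suppose that $x_i\ge x_0>4$ for all $i$, and define
\[
\lambda=\frac{x_0}{x_0-4}>1\;,\qquad B=\sum_i\frac{(2b_i-d_i)^2}{x_i}=X_t-4C\;,\qquad\Lambda=\sum_i\frac{d_i^2}{x_i-4}\;.
\]
We write $2b_i+d_i=(2b_i-d_i)+2d_i$ in Eq.~(\ref{Xs}) and use $1/(x_i-4)\le\lambda/x_i$. The triangle inequality gives $\sqrt{X_s-4C}\le\sqrt{\lambda B}+2\sqrt\Lambda$. After squaring, we use $\lambda B+4C\le\lambda X_t$ and $B\le X_t$ to find
\begin{equation}
\sqrt{X_s}\le\sqrt{\lambda X_t}+2\bar d\left(\sum_i\frac{O_i^2}{x_i-4}\right)^{1/2}.\label{S1}
\end{equation}
With $x_0=x_{\min}$ and Eq.~(\ref{O}), this implies
\begin{equation}
\sqrt{(x_{\min}-4)X_s}-\sqrt{x_{\min}X_t}\le2\bar d\;.\label{S2}
\end{equation}
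For $X_s>X_t$ the left-hand side increases with $x_{\min}$, so this is an upper bound on the lightest mass.

For the widths, note that $2G_i=x_id_i+(x_i-2)(2b_i-d_i)$. Equation (\ref{Xt}) gives $|2b_i-d_i|\le\sqrt{x_iX_t}$, and Eq.~(\ref{norm}) gives $|d_i|\le\bar d$. Therefore
\begin{equation}
\Gamma_i\le\frac{3\beta_i}{128\pi M_i}\left[x_i\bar d+(x_i-2)\sqrt{x_iX_t}\,\right]^2.\label{S3}
\end{equation}
The only scattering length that enters here is $a_0^2$.

Equations (\ref{S1})--(\ref{S3}) are equalities for $N=1$, $x_0=x_1$, $C=0$, and $2b\ge d$. At given scattering lengths, additional singlets can thus raise neither the largest allowed value of the lightest mass nor the largest allowed width.

\section{Study of Different Scenarios for the Structure of Scalar Mesons}

\subsection{Input and the lightest scalar}

We take $m_\pi=139.57$ MeV, $f_\pi=92.4$ MeV, $m_\rho=775.49$ MeV, and $\Gamma_\rho=149.1$ MeV. Then $1/f_\pi^2=2.2816$, $g^2=35.7$, and $k_\rho=0.0545$. The decay $a_1\to\pi\gamma$, which is not affected by the singlets, gives $Z=1.67\pm0.20$ \cite{PGR}. Roy equations matched to chiral perturbation theory yield \cite{CGL}
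\begin{gather*}
a_0^0-a_0^2=0.265(4)\;,\qquad a_0^2=-0.0444(10)\;,\qquad a_1^1=0.0379(5)\;,\\
a_2^0=1.75(3)\times10^{-3}\;,\qquad a_2^2=1.70(13)\times10^{-4}\;.
\end{gather*}
The NA48/2 measurement, $a_0^0-a_0^2=0.2639(20)(15)$ and $a_0^2=-0.0429(44)(28)$ \cite{NA48}, agrees with these values.

To avoid assumptions about correlations, we let the five scattering parameters and $Z$ range independently over their quoted errors. We call this range the \emph{error box}. Table~\ref{tab1} lists the resulting values.

\begin{table}[h]
\begin{tabular}{|l|c|c|c|c|c|c|c|}\hline
&$X_s$&$X_t$&$X_P$&$X_D$&$W$&$T$&$\bar d^{\,2}$\\\hline
central value&2.035&0.050&1.026&0.0657&0.959&0.841&0.818\\
limit in the error box&$\ge1.90$&$\le0.1001$&&&$\le1.36$&$\ge0.557$&$\le1.056$\\\hline
\end{tabular}
\caption{The combinations of scattering lengths, in units of $m_\pi$.}\label{tab1}
\end{table}

For the central values, Eq.~(\ref{mass}) gives $M_{\min}\le297$ MeV. Throughout the error box it gives $x_{\min}\le7.02$. Together with Eq.~(\ref{width}), this means
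\begin{equation}
M_{\min}<370\text{ MeV}\;,\qquad\Gamma<25\text{ MeV}\;.\label{result}
\end{equation}
No such state exists. The lightest scalar, $f_0(500)$, has a pole mass of 400--550 MeV and a width of 400--700 MeV \cite{PDG}.

If the errors are instead treated as independent and added in quadrature, $M_{\min}=400$ MeV violates Eq.~(\ref{mass}) by 2.8 standard deviations, before any requirement on the width is imposed. For $C\ge0$, the S-wave bound (\ref{S2}) gives $M_{\min}\le365$ MeV for the central values and $M_{\min}\le412$ MeV in the error box.

The $K$-matrix replacement $t_\ell^I\to t_\ell^I/(1-i\sqrt{1-4/s}\;t_\ell^I)$ leaves the scattering lengths unchanged, cf.\ Ref.~\cite{Black}. The bounds on the Lagrangian masses therefore also apply after this unitarization.

\subsection{Scenario I: Light Scalar Quarkonia}

Equation (\ref{result}) already excludes $f_0(500)$ as the lightest scalar of the model, whatever its composition. The widths give an independent test, shown in Table~\ref{tab2}.

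\begin{table}[h]
\begin{tabular}{|l|c|c|c|c|}\hline
$M_i$ (MeV)&400&450&500&550\\\hline
Eq.~(\ref{S3}), $C\ge0$&52&94&157&246\\
Eq.~(\ref{width}), any $C$&52&155&383&836\\\hline
\end{tabular}
\caption{Upper bounds on $\Gamma_i$ in MeV, valid throughout the error box and for any $N$.}\label{tab2}
\end{table}

For $C\ge0$, the whole range of Ref.~\cite{PDG} is excluded by $a_0^2$ alone. For arbitrary $C$, the width bound excludes the part with $M\le500$ MeV. At the dispersive pole mass $441^{+16}_{-8}$ MeV it gives $\Gamma<180$ MeV, compared with the value $544^{+18}_{-25}$ MeV \cite{CCL}.

For $C<0$ the higher waves are needed. Take $N=1$, $M=500$ MeV, $Z=1.67$, $b=2.01$, and $C=-0.176$, which requires $m_1^2<0$. This choice reproduces both S-wave scattering lengths and has $\Gamma\simeq495$ MeV. However, it gives $T=0.23$ and $W=1.76$, both outside the error box.

The dispersive analysis of Ref.~\cite{GM} uses no chiral input. Its values give $W\le1.27$ within their errors, and so confirm the last row of Table~\ref{tab2}. They also give $T\simeq1.06$, but their errors are too large to establish Eq.~(\ref{result}), which relies on the precision of Ref.~\cite{CGL}.

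\subsection{Scenario II: Scalar Quarkonia Above 1 GeV}

Assume that no scalar is lighter than 400 MeV, so that $x_i\ge8.21$. Let $p$ be the sum of $O_i^2$ over all scalars below 1.2 GeV ($x=73.9$). Scenario II, with any number of additional light states, is the statement that $p$ is small. Equation (\ref{T}) gives
\begin{equation}
T\le\frac{W}{2\times6.21}+2\bar d^{\,2}\left(\frac p{6.21}+\frac{1-p}{71.9}\right).
\end{equation}
For $p=0$ the right-hand side is below 0.14 in the error box, whereas $T\ge0.557$. We may even discard the information from $a_1\to\pi\gamma$ and use only $Z\ge1$, i.e., $\bar d^{\,2}\le2.282$. The inequality then still requires
\begin{equation}
p>0.57\;.
\end{equation}
Hence the chiral partner of the pion cannot lie predominantly above 1.2 GeV at tree level, for any couplings.

For $C\ge0$ the S waves suffice. With $X_t\le0.1001$ and $\bar d^{\,2}\le1.056$, Eq.~(\ref{S1}) gives
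\begin{equation}
a_0^0-a_0^2\le0.219\quad(p=0)\;,\qquad a_0^0-a_0^2\le0.246\quad(p\le1/2)\;.
\end{equation}
Both limits lie far below the measured value $0.2639(25)$. Reaching the error box requires $p>0.86$.

This explains the result of Ref.~\cite{Lakaschus}. Their light scalar is an almost pure four-quark state, with $d\simeq0$, $M=533$ MeV, and $\Gamma=504$ MeV. Keeping only this state and using their $m_\pi=138$ MeV, Eqs.~(\ref{Gamma}), (\ref{Xs}), and (\ref{Xt}) give $a_0^0=0.209$ and $a_0^2=-0.027$. Their fit has $0.210$ and $-0.027$. A scalar with $d=0$ raises $X_s$ and $X_t$ by comparable amounts, whereas the data require $X_s\gg X_t$. The value of $a_0^2$ is therefore not an accident of that fit.

\subsection{Pion loops}

This subsection contains an estimate, not a bound. We insert the one-loop scattering lengths of Gasser and Leutwyler \cite{GL} into the definition of $T$ and drop $k_\rho$, which is of higher chiral order. The constants $\bar\ell_1$ and $\bar\ell_2$ cancel, leaving
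\begin{equation}
T_{\text{one loop}}=\frac{1}{16\pi^2f_\pi^4}\left(4\bar\ell_4-\bar\ell_3+\frac{39}5\right).
\end{equation}
Suppose that the renormalized constants $\ell_3^r$ and $\ell_4^r$ are negligible at a hadronic scale $\mu$, so that $\bar\ell_3\simeq\bar\ell_4\simeq\ln(\mu^2/m_\pi^2)$. For $\mu$ between $m_\rho$ and 1.37 GeV, we then obtain $T\simeq0.6$--$0.7$. This is most of the empirical value 0.84, while a quarkonium at 1.37 GeV contributes about 0.02 at tree level. It suggests that the narrow state in Eq.~(\ref{result}), like the 332 MeV scalar of Ref.~\cite{PGR}, imitates the two-pion continuum near threshold.

\section{Conclusions and Outlook}

We have computed tree-level $\pi\pi$ scattering in the linear sigma model with (axial-)vector mesons and an arbitrary number of chiral-singlet scalars. The scattering lengths fix a weighted harmonic mean of the scalar masses through Eq.~(\ref{T}). For the values of Ref.~\cite{CGL}, within their errors, this forces a narrow scalar below 370 MeV. The difficulties found in Ref.~\cite{PGR} for one scalar thus persist for every potential, every mixing pattern, and all quartic vector couplings. In particular, the four-quark and glueball fields proposed there, and implemented in Ref.~\cite{Lakaschus}, cannot remove them.

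The sum rules and inequalities are exact for the Lagrangian (\ref{L}) at tree level. They do not cover loops, additional non-singlet chiral multiplets, fields of higher spin, or interactions with more derivatives. Nor do they show that $f_0(1370)$ is not the chiral partner of the pion in nature. They show that this assignment cannot be reconciled with the scattering lengths by adding singlet scalars. The estimate of Sec.~IV.D points to a one-loop calculation in Scenario II as the next step.

\appendix
\section{Reduction of the Lagrangian}

A tree diagram with four external pions is either a contact vertex or a pair of vertices, each with two external pions. $G$-parity forbids a two-pion coupling of $a_0$, $\omega$, and $a_1$, and parity forbids that of $\eta_N$ and $f_1$. We may therefore set $\eta_N$, $\vec a_0$, $\omega$, and $f_1$ to zero. Then $\mathcal L_{g_3}$ vanishes, because the anticommutator of two isovector matrices is proportional to the unit matrix. The $a_1$ must be kept until its mixing with the pion has been removed.

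We change variables as in Ref.~\cite{CWZ}, which leaves on-shell amplitudes unchanged. With $u=\exp(i\vec\theta\cdot\vec t\,)$, let
\begin{gather*}
\Phi=\tfrac12\tilde\sigma u^2\;,\qquad u^\dagger L_\mu u=(\vec v_\mu+\vec a_\mu)\cdot\vec t\;,\qquad uR_\mu u^\dagger=(\vec v_\mu-\vec a_\mu)\cdot\vec t\;,\\
u^\dagger\partial_\mu u-u\partial_\mu u^\dagger=i\vec\alpha_\mu\cdot\vec\tau\;,\qquad
\nabla_\mu=\partial_\mu+\tfrac12[u^\dagger\partial_\mu u+u\partial_\mu u^\dagger,\,\cdot\,]\;.
\end{gather*}
Then $\vec\alpha_\mu=\partial_\mu\vec\theta+O(\theta^3)$ and $\nabla_\mu\vec\alpha_\nu=\nabla_\nu\vec\alpha_\mu$. The rotated field strengths are $(\vec V_{\mu\nu}\pm\vec A_{\mu\nu})\cdot\vec t$, where
\begin{align*}
\vec V_{\mu\nu}&=\nabla_\mu\vec v_\nu-\vec\alpha_\mu\times\vec a_\nu-(\mu\leftrightarrow\nu)\;,\\
\vec A_{\mu\nu}&=\nabla_\mu\vec a_\nu-\vec\alpha_\mu\times\vec v_\nu-(\mu\leftrightarrow\nu)\;.
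\end{align*}
Chiral invariance removes $u$ from $\mathcal V$, $\mathcal L_2$, and $\mathcal L_4$. Isospin and parity then allow only $\mathcal L_2=\frac12\mu_V^2\vec v^{\,2}+\frac12\mu_A^2\vec a^{\,2}$, where $\mu_V^2$ and $\mu_A^2$ are functions of $\tilde\sigma$ and $\chi$. Thus
\begin{align*}
\mathcal L={}&\tfrac12(\partial\tilde\sigma)^2+\tfrac12\sum_k(\partial\chi_k)^2-\mathcal V+h_0\tilde\sigma\cos|\vec\theta\,|
+\tfrac12\tilde\sigma^2(\vec\alpha-g_1\vec a)^2+\tfrac12\mu_A^2\vec a^{\,2}+\tfrac12\mu_V^2\vec v^{\,2}\\
&-\tfrac14(\vec V_{\mu\nu}^2+\vec A_{\mu\nu}^2)
-\tfrac{g_2}2\left[\vec V^{\mu\nu}\cdot(\vec v_\mu\times\vec v_\nu+\vec a_\mu\times\vec a_\nu)+2\vec A^{\mu\nu}\cdot(\vec v_\mu\times\vec a_\nu)\right]+\mathcal L_4\;.
\end{align*}
In the vacuum, $m_\rho^2=\mu_V^2$ and $m_{a_1}^2=\mu_A^2+g_1^2\phi^2$. The shift $\vec a_\mu=w\phi\,\vec\alpha_\mu+\vec a_\mu^{\,\prime}$ removes the bilinear mixing, and $\vec a^{\,\prime}$ can then be dropped by $G$-parity. Three groups of terms remain.

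\emph{Scalars.} The terms with two factors of $\vec\alpha$ and no $\vec v$ are $\frac12F^2\vec\alpha^{\,2}$, with
\[
F^2=\tilde\sigma^2/Z^4+w^2\phi^2\mu_A^2(\tilde\sigma,\chi)=f_\pi^2\Big(1+2\sum_ib_iS_i+\dots\Big)\;.
\]
This defines the $b_i$ and gives $f_\pi=\phi/Z$. The canonical pion field is $\vec\pi=f_\pi\vec\theta$. The term $h_0\tilde\sigma$ joins the potential, and the remainder $h_0\tilde\sigma(\cos|\vec\theta\,|-1)$ gives $h_0\phi=m_\pi^2f_\pi^2$ and $d_i=m_\pi^2O_i/\phi$. This proves Eq.~(\ref{norm}). For $\mu_A^2=m_1^2+\frac12(h_1+h_2-h_3)\tilde\sigma^2$ one obtains Eq.~(\ref{one}).

\emph{The $\rho$ meson.} After the shift, $\vec A_{\mu\nu}$ is linear in $\vec v$, and
\[
\vec V_{\mu\nu}=\nabla_\mu\vec v_\nu-\nabla_\nu\vec v_\mu-2w\phi\,\vec\alpha_\mu\times\vec\alpha_\nu\;.
\]
The only term with one $\vec v$ and two pions is therefore $w\phi\,(1-g_2w\phi/2)\,\vec v^{\,\mu\nu}\cdot(\vec\alpha_\mu\times\vec\alpha_\nu)$. This gives $g$ in Eq.~(\ref{gC}).

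\emph{Contact terms.} The remaining terms without $\vec v$ are quartic in $\vec\alpha$ and define $c_1$ and $c_2$. For a single neutral pion they equal $(c_1+c_2)(\partial_\mu\pi^0\partial^\mu\pi^0)^2$. All cross products vanish in this case, so only $\mathcal L_4$ contributes. Inserting $L_\mu=-R_\mu=Zw\,\partial_\mu\pi^0\,t^3$ gives $C$ in Eq.~(\ref{gC}), and completes the derivation of Eq.~(\ref{Leff}).

\end{document}
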